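\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\bP}{\mathbf\Phi}
\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Rates of Convergence for Kennedy--O'Hagan Calibration with Mat\'ern Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the Kennedy--O'Hagan calibration estimator with a Mat\'ern kernel of Sobolev order $m$ in $d$ dimensions. Under a source condition and with a prescribed variance ratio, it is known to converge at the rate $n^{-m/(4m+d)}$ to the parameter that minimizes the native norm of the discrepancy. For computer models that are Lipschitz in the parameter, we find the minimax rate on the whole scale of source conditions and show that the estimator attains it. At the top of the scale the rate is $n^{-1/2}$ and the estimator is efficient, even when the covariance parameters are fitted by maximum likelihood. The source condition fails for most smooth functions. We prove that on a convex domain every smooth function satisfies a fractional version of it. This gives the sharp rates $n^{-1/(2m+1)}$ under the best tuning and $n^{-1/(2m+d)}$ under maximum likelihood. The Bayesian posterior is consistent, but the coverage of its credible intervals can tend to one or to zero.
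\end{abstract}

\noindent\textbf{Key words.} calibration of parameters, kernel ridge regression, source condition, minimax rate, maximum likelihood

\noindent\textbf{AMS subject classifications.} 62G08, 62G20, 62M30

\section{Introduction}

A computer model of a physical system has parameters that must be fitted to physical data, and it rarely reproduces the system at any parameter value. Kennedy and O'Hagan \cite{KO} dealt with this by giving the discrepancy a Gaussian process prior. Their procedure (K-O for short) is now standard, so it matters what it estimates and how accurately.

For noiseless data, Tuo and Wu \cite{TW16} found that the K-O estimator tends to the parameter $\theta'$ that minimizes the norm of the discrepancy in the reproducing kernel Hilbert space of the prior. Tuo, Wang and Wu \cite{TWW} extended this to $n$ noisy observations. For a Mat\'ern kernel of Sobolev order $m$ on a domain in $\R^d$, and a quadratic minimum, they obtained the rate $n^{-m/(4m+d)}$. Their theorem requires a \emph{source condition}: every discrepancy must lie in the range of the integral operator of the kernel. It also prescribes the ratio of the noise variance to the prior variance, which in practice is estimated or integrated out.

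This article finds the optimal rate and removes both restrictions. We assume that the computer model is Lipschitz in its parameter, and we show that without regularity in the parameter the rate of \cite{TWW} cannot be improved. The results are as follows.
\begin{enumerate}
\item Let $a,b\in[0,1]$ be the orders of the source conditions satisfied by the discrepancy and by the increments of the computer model. Order $0$ is no condition and order $1$ is that of \cite{TWW}. The K-O estimator attains the rate $n^{-(a+b)/(2+2a)}$, which is minimax for $b>0$ (Theorems \ref{th:rate} and \ref{th:lower}). For $b=1$ it is $n^{-1/2}$.
\item Every smooth function has order $1/(2m)$, and most have no higher order (Theorem \ref{th:half}). Smooth problems therefore have the rate $n^{-1/(2m+1)}$ with no source condition at all.
\item The theory extends to the joint maximum likelihood estimator of the calibration parameter, the two variances and the scale of the kernel (Theorem \ref{th:mle}). It is efficient when $a=b=1$ (Theorem \ref{th:clt}). In smooth problems its rate is $n^{-1/(2m+d)}$.
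\item With priors on the variances, the posterior has width $n^{-d/(4m+2d)}$, and its credible intervals need not have their nominal coverage (Theorem \ref{th:post}).
\end{enumerate}

Two later papers are closest to ours. Zhang and Wang \cite{ZW} extend $L_2$ calibration \cite{TW15} to Sobolev norms, including the native norm. They prove root-$n$ normality and efficiency for a two-step estimator, which first smooths the data and then minimizes the norm. They use random designs and need a square integrable influence function, which for the native norm is our case $b=1$. Tuo and Zou \cite{TZ} give bias and variance bounds and central limit theorems for a linear functional of kernel ridge regression. For a model linear in the parameter and a prescribed variance ratio, our upper bound reduces to estimates of their kind. For limits of generalized least squares in linear spatial models, see \cite{BW}. To our knowledge, the minimax rates for $\theta'$ and the results in items 2--4 are new. Further sources of ideas are credited where they are used.

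Section \ref{sec:krr} introduces the scale of source conditions and locates the smooth functions in it. Section \ref{sec:cal} contains the results on calibration. Section \ref{sec:ex} gives an example in which the rates are exact, and Section \ref{sec:disc} lists what remains open. The longer proofs are in Appendix \ref{app}.

\section{Improved rates for kernel ridge regression}\label{sec:krr}

\subsection{Overview}
Let $\Omega\subset\R^d$ be compact and convex with nonempty interior. We observe $y_i=f(x_i)+e_i$ for $i=1,\dots,n$. The errors are independent, identically distributed and sub-Gaussian, with mean zero and variance $\tau_0^2>0$. The designs $X=\{x_1,\dots,x_n\}\subset\Omega$ are \emph{quasi-uniform}:
\[
\max_{x\in\Omega}\min_i|x-x_i|\le B\min_{i\ne j}|x_i-x_j|
\]
with $B$ independent of $n$. Both sides are then of order $n^{-1/d}$. We write $f(X)$ for the vector of the $f(x_i)$, $Y$ and $e$ for the vectors of data and errors, and $\|f\|_n^2=|f(X)|^2/n$. The positive constants $c,C$ may change from line to line and do not depend on $n$, $\lambda$ or $\theta$. The sample size is always assumed large.

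The improved rates in \cite{TWW} hold when
\begin{equation}\label{source}
f=\int_\Omega\Phi(\cdot-t)v(t)\,dt\quad\text{for some }v\in L_2(\Omega),
\end{equation}
where $\Phi$ is the kernel. This involves boundary conditions as well as smoothness. In this section we show how much of the improvement survives without them.

\subsection{Reproducing Kernel Hilbert Spaces}
Let $\Phi$ be the Mat\'ern kernel with smoothness $\nu>0$ and scale $\phi>0$, and put $m=\nu+d/2$. Its Fourier transform is a constant $c(\nu,d)$ times $\phi^{2\nu}(4\nu\phi^2+|\omega|^2)^{-m}$. Its reproducing kernel Hilbert space, or native space, on $\Omega$ is denoted by $\cN$, with inner product $\ip\cdot\cdot$ and norm $\|\cdot\|$. We use four standard facts.
\begin{itemize}
\item[(F1)] $\cN=H^m(\Omega)$, and $\|f\|^2$ is the minimum of $\int\varrho|\hat F|^2$ over all extensions $F\in H^m(\R^d)$ of $f$. Here $\varrho(\omega)$ is a constant multiple of $(4\nu\phi^2+|\omega|^2)^m$ \cite[Chapter 10]{Wen}.
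\item[(F2)] There is one extension operator that is bounded from $H^s(\Omega)$ to $H^s(\R^d)$ for all $s\ge0$ (\cite[Chapter VI]{Stein} and interpolation).
\item[(F3)] Define $T$ on $\cN$ by $\ip{Tf}{g}=\int_\Omega fg$. It is compact and injective, and its eigenvalues satisfy $\mu_j^\infty\asymp j^{-2m/d}$ \cite{ET}; see also \cite[Section 2.3]{KSW}.
\item[(F4)] The smallest eigenvalue of $\bP=(\Phi(x_i-x_j))_{ij}$ is at least $c\min_{i\neq j}|x_i-x_j|^{2\nu}$ \cite[Chapter 12]{Wen}.
\end{itemize}
For $\lambda>0$ and $a\in[0,1]$, put $R_\lambda=\lambda(T+\lambda)^{-1}$ and
\begin{equation}\label{K}
\cK(f,\lambda)=\ip f{R_\lambda f}=\sup_{w\in\cN\setminus\{0\}}\frac{\ip fw^2}{\|w\|^2+\lambda^{-1}\|w\|_{L_2}^2},\qquad
\|f\|_{(a)}^2=\sup_{\lambda>0}\lambda^{-a}\cK(f,\lambda).
\end{equation}
Let $\cN_a$ be the set of $f\in\cN$ with $\|f\|_{(a)}<\infty$. Then $\|f\|_{(0)}=\|f\|$. Also $\|f\|_{(1)}=\sup_w\ip fw/\|w\|_{L_2}$, so $\cN_1$ is the class \eqref{source} and $\|f\|_{(1)}=\|v\|_{L_2}$. The spaces in between are the real interpolation spaces used in \cite{KSW}. Since $T$ is injective, $\cK(f,\lambda)\to0$ as $\lambda\to0$. The convergence is uniform on compact subsets of $\cN$, because $\cK(\cdot,\lambda)^{1/2}$ is a norm bounded by $\|\cdot\|$.

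\subsection{An Improved Rate without Boundary Conditions}

\begin{theorem}\label{th:half}
\begin{itemize}
\item[(i)] Every $f\in H^{m+1}(\Omega)$ satisfies $\|f\|_{(1/(2m))}\le C\|f\|_{H^{m+1}(\Omega)}$.
\item[(ii)] Let $0$ be an interior point of $\Omega$, and let $g\ne0$ be a homogeneous polynomial of degree $k>\nu$. Then $\cK(g,\lambda)\asymp\lambda^{1/(2m)}$ for $0<\lambda\le1$.
\end{itemize}
\end{theorem}

It follows that the $f\in H^{m+1}(\Omega)$ with $\cK(f,\lambda)=o(\lambda^{1/(2m)})$ form a closed proper subspace. Condition \eqref{source} thus fails on an open dense subset of $H^{m+1}(\Omega)$.

\begin{remark}
The order $1/(2m)$ corresponds to half a derivative. Such a gain is known for surface splines on smooth domains \cite{Joh} and for particular Sobolev kernels \cite{KSW,KSW2}, and it has often been observed numerically; see \cite{WTF}. Theorem \ref{th:half} covers every $\nu>0$ and every convex domain. Its proof adapts Savar\'e's method of comparing a minimizer with its translates \cite{Sav}, which was applied to fractional operators in \cite{BN}.
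\end{remark}

\subsection{Rates of Convergence for Kernel Ridge Regression}
Define $T_n$ on $\cN$ by $\ip{T_nf}g=f(X)^Tg(X)/n$. Define $R_{n,\lambda}$ and $\cK_n$ as above, with $T_n$ in place of $T$, and put $A_\lambda=(\bP+n\lambda I)^{-1}$. The map $E:f\mapsto f(X)$ has $EE^*=\bP$ and $E^*E=nT_n$. Hence
\begin{align}
f(X)^TA_\lambda g(X)&=\ip fg-\ip f{R_{n,\lambda}g},\label{id1}\\
|A_\lambda g(X)|^2&=\frac{\ip g{R_{n,\lambda}(I-R_{n,\lambda})g}}{n\lambda}\le\frac{\cK_n(g,\lambda)}{n\lambda}.\label{id2}
\end{align}
The next lemma is a form of the usual sampling inequalities.

\begin{lemma}\label{lem:design}
For $\lambda\ge n^{-2m/d}$ we have $c(T+\lambda)\le T_n+\lambda\le C(T+\lambda)$, and so $\cK_n(f,\lambda)\asymp\cK(f,\lambda)$. The eigenvalues $\mu_1\ge\dots\ge\mu_n$ of $\bP/n$ satisfy $\mu_j\asymp j^{-2m/d}$.
\end{lemma}

The kernel ridge regression estimator is $\hat f=E^*A_\lambda Y$.

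\begin{proposition}\label{prop:krr}
If $f\in\cN_a$ and $n^{-2m/d}\le\lambda\le1$, then
\[
\mathbb E\big\{\|\hat f-f\|_{L_2}^2+\lambda\|\hat f-f\|^2\big\}\le C\big(\lambda^{1+a}\|f\|_{(a)}^2+n^{-1}\lambda^{-d/(2m)}\big).
\]
In particular, for every $f\in H^{m+1}(\Omega)$, the choice $\lambda=n^{-2m/(2m+1+d)}$ gives
\[
\|\hat f-f\|_{L_2}=O_p\big(n^{-\frac{2m+1}{2(2m+1+d)}}\big),\qquad \|\hat f-f\|=O_p\big(n^{-\frac1{2(2m+1+d)}}\big).
\]
\end{proposition}

\begin{proof}
We have $\hat f-f=-R_{n,\lambda}f+E^*A_\lambda e$. In the quadratic form of $T_n+\lambda$, the first term has value $\lambda\cK_n(f,\lambda)$ and the second has mean $\tau_0^2n^{-1}\sum_j\mu_j/(\mu_j+\lambda)$. Apply Lemma \ref{lem:design} and Theorem \ref{th:half}.
\end{proof}

Bounds of the first type are familiar for random designs \cite{FS}. The new point is that smoothness alone implies the required source condition.

\section{Calibration of Computer Models}\label{sec:cal}

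\subsection{Frequentist and Bayesian versions of the K-O approach}
The physical data are $y_i=\xi(x_i)+e_i$. The computer model $y^s_\theta=y^s(\cdot,\theta)$, $\theta\in\Theta\subset\R^q$, is known. As in \cite{TWW}, the true process $\xi$ is nonrandom. Put $\zeta^\theta=\xi-y^s_\theta$ and $r_\theta=Y-y^s_\theta(X)$. The K-O likelihood is
\begin{equation}\label{lik}
L(\theta,\sigma^2,\tau^2)=\det(\sigma^2\bP+\tau^2I)^{-1/2}\exp\big\{-\tfrac12r_\theta^T(\sigma^2\bP+\tau^2I)^{-1}r_\theta\big\}.
\end{equation}
For a given ratio $\lambda=\tau^2/(n\sigma^2)$, it is maximized in $\theta$ by any minimizer $\hat\theta_\lambda$ of
\[
Q_\lambda(\theta)=r_\theta^TA_\lambda r_\theta .
\]
This is the estimator of \cite{TWW}. We study it first, then the joint maximizer of \eqref{lik}, and then the posterior. Let $\theta'$ minimize $\|\zeta^\theta\|$, and put $h(\theta)=\|\zeta^\theta\|^2-\|\zeta^{\theta'}\|^2$. Each theorem uses some of the following conditions.
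\begin{itemize}
\item[(C1)] $\Theta$ is compact, $\xi\in\cN$, the map $\theta\mapsto y^s_\theta\in\cN$ is Lipschitz, and $\theta'$ is unique.
\item[(C2)] $h(\theta)\ge c_1|\theta-\theta'|^\gamma$ on $\Theta$, for some $\gamma>1$ and $c_1>0$.
\item[(C3)] For some $a,b\in[0,1]$, we have $\|y^s_\theta-y^s_{\tilde\theta}\|_{(b)}\le C_2|\theta-\tilde\theta|$ on $\Theta$. Moreover, either $\sup_\theta\|\zeta^\theta\|_{(a)}\le C_3$, or else $\|\zeta^{\theta'}\|_{(a)}\le C_3$, $b>0$ and $\gamma\le2$.
\item[(C4)] $\theta'$ is interior to $\Theta$, the map $\theta\mapsto y^s_\theta\in\cN$ is three times continuously differentiable near $\theta'$, and $V=\frac12\nabla^2h(\theta')$ is positive definite.
\end{itemize}
The hypotheses of \cite{TWW} are the growth condition (C2) and $\sup_\theta\|\zeta^\theta\|_{(1)}<\infty$. For a model linear in $\theta$ they imply (C3) with $a=b=1$. We call a problem \emph{smooth} if (C1) and (C2) hold with $\gamma=2$, $\xi\in H^{m+1}(\Omega)$, and $\theta\mapsto y^s_\theta$ is Lipschitz into $H^{m+1}(\Omega)$. By Theorem \ref{th:half}, a smooth problem satisfies (C3) with $a=b=1/(2m)$.

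\subsection{Asymptotic theory for a given variance ratio}
Let $\lambda_n$ be deterministic with $1/n\le\lambda_n\to0$. Fix $D\ge1$ and put $\Lambda_n=[\lambda_n/D,D\lambda_n]$. Our bounds are uniform over $\Lambda_n$, which will allow $\lambda$ to depend on the data. Define
\[
\epsilon_n(\lambda)=\lambda^{(a+b)/2}+n^{-1/2}\lambda^{(b-1)/2}.
\]

\begin{theorem}\label{th:rate}
\begin{itemize}
\item[(i)] Under (C1), $\sup_{\lambda\in\Lambda_n}|\hat\theta_\lambda-\theta'|\to0$ in probability.
\item[(ii)] Under (C1)--(C3), whenever $n\ge C$, $1/n\le\lambda_n\le c$ and $u\ge1$,
\[
\Pb\Big\{\sup_{\lambda\in\Lambda_n}|\hat\theta_\lambda-\theta'|^{\gamma-1}>Cu\,\epsilon_n(\lambda_n)\Big\}\le Ce^{-u^2}.
\]
The constants depend on $\xi$ only through $c_1,\gamma,C_3$. In particular, if $\gamma=2$ and $\lambda_n=n^{-1/(1+a)}$, then
\begin{equation}\label{opt}
|\hat\theta_{\lambda_n}-\theta'|=O_p\big(n^{-\frac{a+b}{2(1+a)}}\big).
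\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Take $\gamma=2$ and the source condition of \cite{TWW}, so that $a=1$. Then \eqref{opt} is $n^{-(1+b)/4}$. This is faster than $n^{-m/(4m+d)}$ even for $b=0$, and it is $n^{-1/2}$ for $b=1$. The proof gains by bounding the errors in $Q_\lambda(\theta)-Q_\lambda(\theta')$, which shrink as $\theta\to\theta'$, instead of the errors in each term.
\end{remark}

The next theorem shows that no estimator improves on \eqref{opt}, and that regularity in $\theta$ is needed to improve on \cite{TWW}. Infima are over all estimators.

\begin{theorem}\label{th:lower}
Suppose the errors are normal.
\begin{itemize}
\item[(i)] Let $a\in[0,1]$, $b\in(0,1]$ and $C_3>0$. Let $\|g\|=1$ and $\cK(g,\lambda)\asymp\lambda^b$ for $\lambda\le1$. Take $y^s_\theta=\theta g$ on $\Theta=[-1,1]$. Let $\mathcal F$ consist of all $\xi=\theta'g+\zeta$ with $\theta'\in\Theta$, $\ip\zeta g=0$ and $\|\zeta\|_{(a)}\le C_3$. Then
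\[
\inf_{\tilde\theta}\sup_{\xi\in\mathcal F}\Pb\big\{|\tilde\theta-\theta'|\ge cn^{-\frac{a+b}{2(1+a)}}\big\}\ge\tfrac14 .
\]
\item[(ii)] Fix $\gamma>1$. There are $c_1,C_3$ such that for each large $n$ the following holds. There are a computer model on $[0,1]$ and a finite set $\mathcal F$ of true processes, each satisfying (C2) and $\sup_\theta\|\zeta^\theta\|_{(1)}\le C_3$, such that
\[
\inf_{\tilde\theta}\sup_{\xi\in\mathcal F}\Pb\big\{|\tilde\theta-\theta'|\ge cn^{-\frac{2m}{(4m+d)\gamma}}\big\}\ge\tfrac14 .
\]
\end{itemize}
\end{theorem}

The class in (i) satisfies (C1)--(C3) uniformly with $\gamma=2$. A suitable $g$ exists for every $b$. For $b=1$ take any unit vector in $\cN_1$. For $b<1$ normalize $\sum_jj^{-1/2}(\mu_j^\infty)^{b/2}\varphi_j$, where the $\varphi_j$ are the eigenfunctions of $T$, orthonormal in $\cN$. The rate in (ii) is the one proved in \cite{TWW}.

The order $b$ is a property of the known computer model, but $a$ is unknown. Lepski's method \cite{Lep} adapts to it. Put $s_n(\lambda)=n^{-1/2}\lambda^{(b-1)/2}$ and consider the grid of points $2^j/n\le n^{-1/2}$, $j\ge0$. Let $\tilde\lambda$ be the largest grid point such that $|\hat\theta_{\tilde\lambda}-\hat\theta_\lambda|\le s_n(\lambda)\log\log n$ for all grid points $\lambda\le\tilde\lambda$.

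\begin{corollary}\label{cor:lep}
Under (C1)--(C3) with $\gamma=2$, we have $|\hat\theta_{\tilde\lambda}-\theta'|=O_p(n^{-(a+b)/(2+2a)}\log\log n)$.
\end{corollary}

\begin{proof}
Let $\lambda^\circ$ be the largest grid point not exceeding $n^{-1/(1+a)}$. For $\lambda\le\lambda^\circ$ we have $\epsilon_n(\lambda)\le2s_n(\lambda)$. Apply Theorem \ref{th:rate} with $u^2=2\log\log n$ at the $O(\log n)$ grid points. With probability tending to one, $|\hat\theta_\lambda-\theta'|\le Cus_n(\lambda)$ for all grid points $\lambda\le\lambda^\circ$. Since $s_n$ is nonincreasing, $\lambda^\circ$ then passes the test. Hence $\tilde\lambda\ge\lambda^\circ$ and $|\hat\theta_{\tilde\lambda}-\hat\theta_{\lambda^\circ}|\le s_n(\lambda^\circ)\log\log n$.
\end{proof}

\subsection{Asymptotic theory with estimated covariance parameters}
Let $(\hat\theta,\hat\sigma^2,\hat\tau^2)$ maximize \eqref{lik} over $\Theta\times(0,\infty)^2$, and put $\hat\lambda=\hat\tau^2/(n\hat\sigma^2)$. Write
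\[
\lambda_*=n^{-2m/(2m+d)},\qquad N=n\lambda_*=\lambda_*^{-d/(2m)}=n^{d/(2m+d)},\qquad\Lambda_*=[\lambda_*/D,D\lambda_*].
\]

\begin{theorem}\label{th:mle}
Suppose (C1) holds and the computer model is imperfect, that is, $\zeta^{\theta'}\ne0$.
\begin{itemize}
\item[(i)] There is a constant $D$ such that, with probability tending to one, a maximizer exists and every maximizer has $\hat\lambda\in\Lambda_*$. Moreover $\hat\tau^2\to\tau_0^2$ and $\hat\theta\to\theta'$ in probability. If (C2) and (C3) also hold, then
\[
|\hat\theta-\theta'|^{\gamma-1}=O_p\Big(n^{-\frac{m(a+b)}{2m+d}}+n^{-\frac{2mb+d}{4m+2d}}\Big).
\]
\item[(ii)] Suppose the likelihood is also maximized over $\phi\in[\phi_0,\phi_1]\subset(0,\infty)$. Then $\hat\phi=\phi_0$ with probability tending to one. Hence (i) remains true, with $\cN$, $\theta'$ and the conditions referring to the scale $\phi_0$.
\end{itemize}
\end{theorem}

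For $\gamma=2$ the rate is $n^{-1/2}$ when $b=1$ and $a\ge d/(2m)$. This includes $a=b=1$, since $2m>d$. In a smooth problem the rate is $n^{-1/(2m+d)}$, while \eqref{opt} gives $n^{-1/(2m+1)}$.

\begin{remark}
The order of $\lambda_*$ goes back to Wahba's analysis of likelihood tuning for splines \cite{Wah}. See \cite{SVZ} for the white noise model and \cite{KWT} for noiseless data. The proof of (ii) uses the monotonicity in $\phi$ noted in \cite{KS}.
\end{remark}

Let $p$ be a probability density on $\Omega$, bounded above and away from zero. We say that the design \emph{follows $p$ at resolution $\rho_n$} if $\Omega$ can be partitioned into sets $\Omega_1,\dots,\Omega_n$ with $\int_{\Omega_i}p=1/n$ and $\sup_{x\in\Omega_i}|x-x_i|\le\rho_n$. A regular grid in a cube follows the uniform density at resolution $O(n^{-1/d})$, which is enough for the next theorem. Let $\dot y$ be the vector of the derivatives of $y^s_\theta$ in $\theta$ at $\theta'$.

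\begin{theorem}\label{th:clt}
Suppose (C1) and (C4) hold, and $\dot y=\int_\Omega\Phi(\cdot-t)v(t)\,dt$ with $v\in L_2(\Omega)^q$. Suppose the design follows $p$ at resolution $o(\lambda_n^{1/(2m)})$, and $n\lambda_n\cK(\zeta^{\theta'},\lambda_n)\to0$. Then for every random $\lambda$ that lies in $\Lambda_n$ with probability tending to one,
\[
\sqrt n(\hat\theta_\lambda-\theta')\Rightarrow\mathrm N\big(0,\tau_0^2V^{-1}WV^{-1}\big),\qquad W=\int_\Omega\frac{vv^T}{p}.
\]
For normal errors this covariance is the semiparametric information bound for $\theta'$.
\end{theorem}

With $\lambda_n=1/n$, the condition on $\cK$ holds for every discrepancy in $\cN$. With $\lambda_n=\lambda_*$, it holds if $\zeta^{\theta'}\in\cN_a$ for some $a>d/(2m)$. In that case the theorem applies to the maximum likelihood estimator of an imperfect model.

\subsection{The posterior distribution}
Fix $\phi$. Give $\theta$ a continuous positive prior density on $\Theta$. Independently, give $(\sigma^2,\tau^2)$ a proper prior that puts mass at least $e^{-CN}$ on
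\[
B_n=\{\tau_0^2\le N\sigma^2\le2\tau_0^2,\ |\tau^2-\tau_0^2|\le n^{-1/2}\}.
\]
Independent gamma, inverse gamma or log-normal priors qualify. Let $\Pi(\cdot\mid Y)$ be the posterior for the likelihood \eqref{lik}.

\begin{theorem}\label{th:post}
Suppose (C1) and (C4) hold and $\zeta^{\theta'}\ne0$. There is a constant $D$ such that the set $G_n=\{\lambda\in\Lambda_*,\ \tau_0^2/2\le\tau^2\le2\tau_0^2\}$ satisfies, in probability,
\[
\Pi(G_n\mid Y)\to1,\qquad\sup_{(\sigma^2,\tau^2)\in G_n}\big\|\Pi(\theta\in\cdot\mid Y,\sigma^2,\tau^2)-\mathrm N(\hat\theta_\lambda,\sigma^2V^{-1})\big\|_{TV}\to0 .
\]
Suppose also that $\zeta^{\theta'}\in\cN_a$ and that the components of $\dot y$ lie in $\cN_b$, with $a+b>d/(2m)$. Then every equal-tailed credible interval of fixed level for a coordinate of $\theta$ covers that coordinate of $\theta'$ with probability tending to one.
\end{theorem}

On $G_n$ we have $\sigma\asymp N^{-1/2}$. So the posterior concentrates at $\theta'$, but its width is $n^{-d/(4m+2d)}$ even when its center is root-$n$ consistent.

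\section{An example with exact rates}\label{sec:ex}

Let $0$ be interior to $\Omega$ and let the errors be normal. Let $g$ be a homogeneous polynomial of degree greater than $\nu$, with $\|g\|=1$. Choose a smooth $v$, compactly supported in the interior of $\Omega$, with $\int gv=1$. Put
\[
g_0=\int_\Omega\Phi(\cdot-t)v(t)\,dt,\qquad \xi=g-g_0,\qquad y^s_\theta=\theta g,\qquad\Theta=[-1,1].
\]
All these functions are infinitely differentiable. Since $\ip\xi g=0$, we have $\theta'=0$. Since $g\notin\cN_1$, we have $\xi\ne0$.

\begin{proposition}\label{prop:ex}
In this example the following hold.
\begin{itemize}
\item[(i)] For every deterministic $\lambda_n\to0$, $\liminf_n\Pb\{|\hat\theta_{\lambda_n}-\theta'|\ge cn^{-1/(2m+1)}\}>0$.
\item[(ii)] The maximum likelihood estimator has $\liminf_n\Pb\{|\hat\theta-\theta'|\ge cn^{-1/(2m+d)}\}>0$. For $d\ge2$ this probability tends to one.
\item[(iii)] The coverage of an equal-tailed credible interval of fixed level tends to one if $d=1$, and to zero if $d\ge3$.
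\end{itemize}
\end{proposition}

Thus both rates for smooth problems are sharp for the K-O method, and maximum likelihood does not select the best order of $\lambda$ when $d\ge2$.

The simulation in \cite{TWW} has $m=d=1$, $\lambda=n^{-2/5}$ and $n\le600$, and reports an error decaying like $n^{-1/5}$. Its model is described as linear in $\theta$ and satisfying \eqref{source}. For such a model Theorem \ref{th:rate} gives $O_p(n^{-2/5})$ with the same $\lambda$, so the reported exponent cannot be the asymptotic one.

\section{Discussion}\label{sec:disc}

The accuracy of K-O calibration depends strongly on how the computer model behaves at the boundary of $\Omega$. If its derivative in $\theta$ satisfies the source condition, the rate $n^{-1/2}$ is attainable. For a generic smooth model that condition fails, and the guaranteed rate gets worse as the kernel gets smoother.

Several questions remain. Theorem \ref{th:lower}(i) treats $\gamma=2$ and $b>0$ only, and we do not know whether the factor $\log\log n$ in Corollary \ref{cor:lep} can be removed. The bounds in Section \ref{sec:ex} concern the K-O method, and other estimators may exploit additional smoothness of $\xi$. Theorems \ref{th:mle} and \ref{th:post} keep $\nu$ fixed and exclude a perfect computer model, and the latter also keeps $\phi$ fixed. Finally, Theorem \ref{th:rate} uses the design only through the operator inequality of Lemma \ref{lem:design} on $\Lambda_n$, so it extends to any design satisfying that inequality. The likelihood analysis uses all eigenvalues of $\bP$, and random designs would need a further argument.

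\appendix
\section{Technical Proofs}\label{app}

\begin{lemma}\label{lem:osc}
There is $\alpha>0$ with the following property. If $0<\rho\le\rho'$ and $\chi:\Omega\to\Omega$ is measurable with $|\chi(x)-x|\le\rho$, then for all $f\in\cN$,
\[
\|f\circ\chi-f\|_{L_2}\le C(\rho/\rho')^\alpha\big(\|f\|_{L_2}+\rho'^m\|f\|\big).
\]
\end{lemma}

\begin{proof}
Take $0<\alpha<\min(1,\nu)$ and $F\in H^m(\R^d)$. Tile $\R^d$ by unit cubes, apply the embedding $H^m\subset C^\alpha$ on the concentric cubes of side $3$, and sum the squares. For $\rho\le1$, this bounds the $L_2$ norm of $\sup_{|y|\le\rho}|F(\cdot+y)-F|$ by $C\rho^\alpha\|F\|_{H^m}$. Apply this, with $\rho/\rho'$ in place of $\rho$, to $F(\rho'\,\cdot)$, where $F$ is the extension of $f$ in (F2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:design}]
By quasi-uniformity and convexity, the Voronoi cells of $X$ in $\Omega$ have diameter $O(n^{-1/d})$ and volume $\asymp1/n$. Let $\chi$ map each cell to its design point, so that $\|f\circ\chi\|_{L_2}\asymp\|f\|_n$. Lemma \ref{lem:osc}, with $\rho'$ a large multiple of $n^{-1/d}$, gives
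\[
\|f\circ\chi-f\|_{L_2}\le\tfrac12\|f\|_{L_2}+Cn^{-m/d}\|f\|.
\]
This proves the operator inequality, and inverting it compares $\cK_n$ with $\cK$. By the min-max principle and (F3), $\mu_j+n^{-2m/d}\asymp j^{-2m/d}$ for $j\le n$. By (F4), $\mu_j\ge cn^{-2m/d}$. The claim on the eigenvalues follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:half}]
(i) Let $\|f\|_{H^{m+1}}=1$. After a translation, $\Omega$ contains a ball $U$ centered at $0$. By (F1), the dual of $\cN$ is the space of $v\in H^{-m}(\R^d)$ that annihilate the functions vanishing on $\Omega$, with norm $\|v\|_*^2=\int\varrho^{-1}|\hat v|^2$. Let $v=\ip f\cdot$, so that $\|v\|_*=\|f\|\le C$.

For $0<t\le\frac12$ and $z\in U$, the map $\chi_z(x)=(1-t)x+tz$ sends $\Omega$ into itself, by convexity. So $v_z(w)=v(w\circ\chi_z)$ defines another element of the dual, and
\[
\hat v_z(\omega)=e^{-itz\cdot\omega}\,\hat v((1-t)\omega).
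\]
Since $\varrho$ increases with $|\omega|$, we have $\|v_z\|_*^2\le(1-t)^{-d}\|v\|_*^2$. Also $\|f\circ\chi_z-f\|\le Ct$. Indeed, for a compactly supported extension $F\in H^{m+1}(\R^d)$ of $f$, the derivative in $t$ of $F\circ\chi_z$ is $(z-x)\cdot(\nabla F)\circ\chi_z$, which is bounded in $H^m$. The dual inner product of $v_z$ and $v$ is $v_z(f)$. Therefore
\[
\|v_z-v\|_*^2=\|v_z\|_*^2-\|v\|_*^2-2v(f\circ\chi_z-f)\le Ct .
\]
Hence $\|v_z-v_0\|_*^2\le Ct$, that is,
\[
\int|e^{-itz\cdot\omega}-1|^2\,|\hat v((1-t)\omega)|^2\varrho(\omega)^{-1}d\omega\le Ct .
\]
The average of $|e^{-itz\cdot\omega}-1|^2$ over $z\in U$ is at least $c$ when $t|\omega|\ge1$. Averaging and changing variables, we obtain for $s=1/t\ge2$
\begin{equation}\label{tail}
\int_{|\omega|\ge s}\varrho^{-1}|\hat v|^2\le C/s .
\end{equation}
This is trivially true for $0<s<2$ as well.

Now let $w\in\cN$, with extension $F$ from (F2). By the Cauchy--Schwarz inequality,
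\[
\ip fw^2=|v(F)|^2\le\int\frac{|\hat v|^2}{\varrho+\lambda^{-1}}\int(\varrho+\lambda^{-1})|\hat F|^2 .
\]
The last integral is at most $C(\|w\|^2+\lambda^{-1}\|w\|_{L_2}^2)$. So for $\lambda\le1$, \eqref{K} and \eqref{tail} give
\[
\cK(f,\lambda)\le C\int\min(1,\lambda\varrho)\,\varrho^{-1}|\hat v|^2\le C\lambda+C\lambda\int_0^{\lambda^{-1/(2m)}}s^{2m-1}\frac{ds}s\le C\lambda^{1/(2m)},
\]
since $2m>1$. For $\lambda>1$, use $\cK(f,\lambda)\le\|f\|^2$.

(ii) Let $r=1-t$ with $0<t\le\frac12$, and let $F$ be the minimal extension of $g$. By homogeneity, $F_r(x)=r^kF(x/r)$ equals $g$ on $r\Omega$. Moreover
\[
\int\varrho|\hat F_r|^2=r^{2k+d}\int\varrho(\omega/r)|\hat F(\omega)|^2d\omega\le r^{2(k-\nu)}\|g\|^2 .
\]
Let $w$ be the orthogonal projection of $g$ onto the functions in $\cN$ that vanish on $r\Omega$. Then $\|g-w\|^2\le r^{2(k-\nu)}\|g\|^2$, so $\ip gw=\|w\|^2\ge ct$. Lemma \ref{lem:osc}, with $\chi(x)=rx$ and $\rho'$ a large multiple of $t$, gives $\|w\|_{L_2}\le Ct^m\|w\|$. Inserting $w$ in \eqref{K} gives $\cK(g,t^{2m})\ge ct$. As $\cK$ increases with $\lambda$, this proves the lower bound. The upper bound is (i).
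\end{proof}

\begin{lemma}\label{lem:dudley}
Let $w_t\in\R^n$ be indexed by a bounded subset of $\R^k$. Suppose $|w_t-w_{t'}|\le s|t-t'|$ and $|w_t|\le\eta s$, where $0<\eta\le1$. Then for $u\ge1$,
\[
\Pb\Big\{\sup_t|e^Tw_t|>Cs\eta\big(\sqrt{\log(2/\eta)}+u\big)\Big\}\le2e^{-u^2}.
\]
Here $C$ depends only on $k$, the diameter of the index set and the law of the errors.
\end{lemma}

\begin{proof}
The process has sub-Gaussian increments. The set $\{w_t\}\cup\{0\}$ has diameter at most $2\eta s$, and it is covered by $(Cs/\delta)^k$ balls of radius $\delta\le2s$. Apply the tail form of Dudley's inequality \cite[Theorem 8.1.6]{Ver}.
\end{proof}

Put $Z_\lambda(f)=e^TA_\lambda f(X)$. We have $\lambda\,\partial_\lambda A_\lambda=-n\lambda A_\lambda^2$ and $0\le n\lambda A_\lambda\le I$. So the derivative of $A_\lambda f(X)$ in $\log\lambda$ also obeys the bound in \eqref{id2}, and $\log\lambda$ can serve as one of the indices in Lemma \ref{lem:dudley}. In particular, let $t\mapsto f_t\in\cN$ be Lipschitz on a compact subset of $\R^k$. Then
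\begin{equation}\label{unif}
\sup_{t,\,\lambda\in\Lambda_n}\cK_n(f_t,\lambda)\to0,\qquad\sup_{t,\,\lambda\in\Lambda_n}|Z_\lambda(f_t)|=o_p\big((n\lambda_n)^{-1/2}\big).
\end{equation}
The first claim follows from Lemma \ref{lem:design} and compactness. The second is Lemma \ref{lem:dudley} with $s=C(n\lambda_n)^{-1/2}$ and $\eta\to0$.

\begin{proof}[Proof of Theorem \ref{th:rate}]
By \eqref{id1},
\begin{equation}\label{Q}
Q_\lambda(\theta)=\|\zeta^\theta\|^2-\cK_n(\zeta^\theta,\lambda)+2Z_\lambda(\zeta^\theta)+e^TA_\lambda e .
\end{equation}
By \eqref{unif}, $Q_\lambda(\theta)-Q_\lambda(\theta')\to h(\theta)$ in probability, uniformly on $\Theta\times\Lambda_n$. This proves (i).

For (ii), put $g_\theta=\zeta^\theta-\zeta^{\theta'}$, $\delta=|\theta-\theta'|$ and $\epsilon=\epsilon_n(\lambda_n)$. We have
\[
\cK_n(\zeta^\theta,\lambda)-\cK_n(\zeta^{\theta'},\lambda)=\ip{\zeta^\theta+\zeta^{\theta'}}{R_{n,\lambda}g_\theta}=2\ip{\zeta^{\theta'}}{R_{n,\lambda}g_\theta}+\cK_n(g_\theta,\lambda).
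\]
Apply the Cauchy--Schwarz inequality for $R_{n,\lambda}$, and Lemma \ref{lem:design}. Under the first alternative in (C3), this difference is at most $C\lambda_n^{(a+b)/2}\delta$. Under the second there is an extra term $C\lambda_n^b\delta^2$, which is at most $h(\theta)/2$ for small $\lambda_n$. Since $Q_\lambda(\hat\theta_\lambda)\le Q_\lambda(\theta')$, in both cases
\begin{equation}\label{basic}
c\,\delta^\gamma\le C\epsilon\delta+2|Z_\lambda(g_\theta)|\qquad\text{at }\theta=\hat\theta_\lambda .
\end{equation}

Let $H(r)$ be the supremum of $|Z_\lambda(g_\theta)|$ over $|\theta-\theta'|\le r$ and $\lambda\in\Lambda_n$. Use Lemma \ref{lem:dudley} with the index $((\theta-\theta')/r,\log\lambda)$. By \eqref{id2} and (C3) we may take $s=Cr\epsilon$. Hence $\Pb\{H(r)>C'r\epsilon u\}\le2e^{-u^2}$ for all $r>0$ and $u\ge1$.

Put $r_j=2^j(C''u\epsilon)^{1/(\gamma-1)}$ for $j\ge0$, with $C''$ large. If $r_j<|\hat\theta_\lambda-\theta'|\le r_{j+1}$ for some $\lambda\in\Lambda_n$, then \eqref{basic} forces $H(r_{j+1})>C'r_{j+1}\epsilon\,2^{j(\gamma-1)}u$. The total probability of these events is at most $\sum_j2\exp(-4^{j(\gamma-1)}u^2)\le Ce^{-u^2}$.
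\end{proof}

For the lower bounds we need one more estimate. Suppose $\cK(g,\lambda)\asymp\lambda^b$ on $(0,1]$, with $b>0$. The spectral theorem gives $R_\lambda-R_{\lambda/J}\le JR_\lambda(I-R_\lambda)$ for $J\ge1$. Taking $J$ large and fixed, we get
\begin{equation}\label{band}
\ip g{R_\lambda(I-R_\lambda)g}\asymp\lambda^b .
\end{equation}
By Lemma \ref{lem:design}, the same holds for $R_{n,\lambda}$ when $1/n\le\lambda\le1$.

\begin{proof}[Proof of Theorem \ref{th:lower}]
We use the two-point method, Fano's inequality and the Varshamov--Gilbert bound; see \cite[Chapter 2]{Tsy}. Below, $\eta$ is a small constant.

(i) Put $\lambda=t^2=n^{-1/(1+a)}$ and $R=R_\lambda$. Define
\[
\delta=\eta t^{a-b}\frac{\ip g{R(I-R)g}}{\ip g{(I-R)g}},\qquad w=\eta t^{a-b}Rg-\delta g,\qquad\zeta=(I-R)w .
\]
Then $\ip\zeta g=0$, and $\delta\asymp\eta t^{a+b}$ by \eqref{band}. Since $\|Rg\|^2\le\cK(g,\lambda)$, we have $\|w\|\le C\eta t^a$. For every $s>0$,
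\[
\cK(\zeta,s)\le\|w\|^2\sup_{x\ge0}\frac s{x+s}\cdot\frac{x^2}{(x+\lambda)^2}\le\|w\|^2\min(1,s/\lambda)\le C\eta^2s^a .
\]
So $\xi_1=\delta g+\zeta$ lies in $\mathcal F$, with $\theta'=\delta$. Also $\xi_0=0$ lies in $\mathcal F$, with $\theta'=0$. Now $\xi_1=\{\delta+\eta t^{a-b}(I-R)\}Rg$, and so
\[
\|\xi_1\|_n^2\le C\ip{\xi_1}{(T+\lambda)\xi_1}\le C\eta^2t^{2a-2b}\lambda\,\cK(g,\lambda)\le C\eta^2t^{2+2a}=C\eta^2/n .
\]
The Kullback--Leibler divergence between the two laws of $Y$ is therefore at most $1/2$ for small $\eta$. Under one of them, any estimator errs by at least $\delta/2$ with probability at least $1/4$.

(ii) Put $\lambda=n^{-2m/(4m+d)}$, $J=\lceil\lambda^{-d/(2m)}\rceil$ and $k=\lfloor J/8\rfloor$. Choose words $\omega^\beta\in\{0,1\}^J$, indexed by $\beta\in\{0,1\}^k$, at mutual Hamming distance at least $J/8$. Let $\mathcal F$ consist of the functions
\[
\xi_\beta=\eta(\lambda/J)^{1/2}\sum_{j=1}^J\omega^\beta_j\varphi_{J+j}.
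\]
The eigenvalues of $T$ involved are of order $\lambda$. Hence $\|\xi_\beta\|_{(1)}\le C\eta$ and $n\|\xi_\beta\|_n^2\le C\eta^2n\lambda^2\le C\eta^2J$. Also $\|\xi_\beta-\xi_{\beta'}\|^2\ge\eta^2\lambda/8$ for $\beta\neq\beta'$.

Let $\beta$ be uniform. Its bits are independent, so the mutual informations satisfy $\sum_iI(\beta_i;Y)\le I(\beta;Y)\le C\eta^2J$. For small $\eta$, some bit has $I(\beta_i;Y)\le1/10$. By Fano's inequality, every test of this bit errs with probability at least $1/4$.

Put $\delta=\lambda^{1/\gamma}/3$. Choose distinct points $\theta_\beta$, in $[0,\delta]$ if $\beta_i=0$ and in $[2\delta,3\delta]$ if $\beta_i=1$. Define $y^s_{\theta_\beta}=\xi_\beta$, and $y^s_\theta=\varphi_1$ for all other $\theta$. For $\xi=\xi_\beta$ we have $\theta'=\theta_\beta$, condition (C2) holds with $c_1=\eta^2/8$, and $\sup_\theta\|\zeta^\theta\|_{(1)}\le C$. An estimate within $\delta/2$ of $\theta'$ determines $\beta_i$. This proves the claim.
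\end{proof}

We turn to the likelihood. Put $M_\lambda=n\lambda A_\lambda$, $S(\theta,\lambda)=r_\theta^TM_\lambda r_\theta$ and $\psi(x)=x-1-\log x\ge0$. Since $\sigma^2\bP+\tau^2I=\tau^2M_\lambda^{-1}$,
\begin{equation}\label{prof}
-2\log L=\ell(\theta,\lambda)+n+n\psi\Big(\frac S{n\tau^2}\Big),\qquad\ell(\theta,\lambda)=n\log\frac Sn-\log\det M_\lambda .
\end{equation}
Write $s^2=|e|^2/n$.

\begin{lemma}\label{lem:lik}
Suppose (C1) holds and $\zeta^{\theta'}\ne0$. There is a constant $C_0$, and for each $H>0$ there are $D\ge3$ and $C_D$, such that with probability $1-O(n^{-2})$ the following hold for all $\theta\in\Theta$.
\begin{itemize}
\item[(a)] $\ell(\theta,\lambda)\le n\log s^2+C_0N$ for $\lambda\in[\lambda_*/3,3\lambda_*]$.
\item[(b)] $\ell(\theta,\lambda)\ge n\log s^2+HN$ for all $\lambda\in(0,\infty)\setminus\Lambda_*$.
\item[(c)] $|S(\theta,\lambda)-ns^2|\le C_DN$ for $\lambda\in\Lambda_*$.
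\end{itemize}
\end{lemma}

\begin{proof}
In this proof $c$ and $C$ do not depend on $D$. We first consider $0<\lambda\le D\lambda_*$.

\emph{Step 1: the eigenvalues.} The eigenvalues $\kappa_j=\lambda/(\mu_j+\lambda)$ of $M_\lambda$ increase with $j$. Let $\bar\kappa$ be their mean, and put $k=\min(\lambda^{-d/(2m)},n)$. Lemma \ref{lem:design} gives
\begin{equation}\label{eig}
\kappa_n\le C\bar\kappa,\qquad\sum_j\Big(1-\frac{\kappa_j}{\kappa_n}\Big)\le\sum_j(1-\kappa_j)\le Ck,\qquad-\sum_j\log\kappa_j\le C\lambda^{-d/(2m)}.
\end{equation}
Also $\kappa_j/\bar\kappa\le C(\mu_n+\lambda)/\mu_j\le C(j/k)^{2m/d}$, which is at most $\frac12$ for $j\le ck$. Since $k\to\infty$,
\begin{equation}\label{amgm}
n\log\bar\kappa-\log\det M_\lambda=\sum_j\psi(\kappa_j/\bar\kappa)\ge ck .
\end{equation}

\emph{Step 2: the noise.} Let $P_i$ project onto the first $i$ eigenvectors of $\bP$, with $P_0=0$. With probability $1-O(n^{-2})$, we have $\tau_0^2/2\le s^2\le2\tau_0^2$ and, for all $0\le i<n$,
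\[
|e^TP_ie-is^2|\le C\sqrt i\,\log n,\qquad\sup_\theta|e^T(I-P_i)\zeta^\theta(X)|\le C\sqrt{n\mu_{i+1}\log n}.
\]
The first bound is the Hanson--Wright inequality \cite[Theorem 6.2.1]{Ver} for $P_i-(i/n)I$. This matrix has trace zero, operator norm at most $1$, and Frobenius norm at most $\sqrt i$. The second bound is Lemma \ref{lem:dudley}, because $|(I-P_i)f(X)|^2\le n\mu_{i+1}\|f\|^2$. This event does not involve $\lambda$, and we work on it.

With $\kappa_0=0$, we have $M_\lambda=\sum_{i=0}^{n-1}(\kappa_{i+1}-\kappa_i)(I-P_i)$ and $\sum_ii(\kappa_{i+1}-\kappa_i)=\sum_j(\kappa_n-\kappa_j)$. By the Cauchy--Schwarz inequality and \eqref{eig},
\[
|e^TM_\lambda e-n\bar\kappa s^2|\le C\log n\sum_i(\kappa_{i+1}-\kappa_i)\sqrt i\le C\kappa_n\sqrt k\,\log n .
\]
Next, $\mu_j\le\lambda/\kappa_j$ and $\sum_j(\kappa_j-\kappa_{j-1})\kappa_j^{-1/2}\le2\kappa_n^{1/2}$. Hence
\[
|e^TM_\lambda\zeta^\theta(X)|\le C\sqrt{n\lambda\kappa_n\log n}=C\kappa_n\sqrt{n(\lambda+\mu_n)\log n}\le C\kappa_n\sqrt{DN\log n}.
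\]
Together with \eqref{id1}, these bounds give
\begin{equation}\label{S}
S(\theta,\lambda)=n\bar\kappa s^2+n\lambda\big\{\|\zeta^\theta\|^2-\cK_n(\zeta^\theta,\lambda)\big\}+O\big(\bar\kappa(\sqrt k+\sqrt{DN})\log n\big).
\end{equation}
The term in braces lies in $[0,C]$.

\emph{Step 3: conclusion.} Claims (a) and (c) follow from \eqref{S} and \eqref{eig}, since $N$ is a positive power of $n$. If $\lambda<\lambda_*/D$, then $k\ge D^{d/(2m)}N$. Use \eqref{amgm}, and use \eqref{S} with $D=1$, dropping the nonnegative middle term. This gives
\[
\ell(\theta,\lambda)\ge n\log s^2+ck-C\sqrt k\,\log n\ge n\log s^2+\tfrac c2D^{d/(2m)}N .
\]
If $\lambda>D\lambda_*$, then $\ell(\theta,\lambda)\ge n\log\{S(\theta,D\lambda_*)/n\}$, because $S$ increases with $\lambda$ and $\det M_\lambda\le1$. At $\lambda=D\lambda_*$ we have $k\le N$, and by \eqref{unif} the term in braces in \eqref{S} is at least $\|\zeta^{\theta'}\|^2/2$. So $S(\theta,D\lambda_*)\ge ns^2+(cD-C)N$. Taking $D$ large proves (b).
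\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mle}]
(i) By \eqref{prof}, maximizing $L$ means minimizing $\ell$ and putting $\tau^2=S/n$. Apply Lemma \ref{lem:lik} with $H>C_0$. The minimum of $\ell$ is then attained, and only in the compact set $\Theta\times\Lambda_*$. Part (c) gives $\hat\tau^2\to\tau_0^2$. Finally $\hat\theta$ minimizes $Q_{\hat\lambda}$, so Theorem \ref{th:rate} applies with $\lambda_n=\lambda_*$.

(ii) Multiply the kernel of scale $\phi$ by $(\phi_0/\phi)^{2\nu}$. This only reparametrizes $\sigma^2$. The Fourier transform is now a fixed multiple of $(4\nu\phi^2+|\omega|^2)^{-m}$. Write $\bP_\phi$ for the kernel matrix and $\mathbf\Psi=-\partial_\phi\bP_\phi$. Then $\mathbf\Psi$ is a multiple, bounded above and below, of a Mat\'ern matrix of smoothness $\nu+1$. Comparing Fourier transforms gives $0\le\mathbf\Psi\le C\bP_\phi$. Since $\bP_\phi\le\bP_{\phi_0}$, \eqref{id1} and \eqref{unif} give
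\begin{equation}\label{pos}
\zeta^\theta(X)^TA_\lambda\zeta^\theta(X)\ge c\qquad\text{for all }\theta,\ \phi\text{ and }\lambda\in\Lambda_* .
\end{equation}
This makes the last step of Lemma \ref{lem:lik} uniform in $\phi$. Its other constants are uniform because the native norms are uniformly equivalent. So the lemma holds simultaneously on a grid in $\phi$ of mesh $1/n$. Between grid points, $M_\lambda$ changes by a factor $1+O(1/n)$ in the matrix order, and so $\ell$ changes by $O(1)$. Thus, with probability tending to one, $\hat\lambda\in\Lambda_*$, and $S\asymp n$ on $\Theta\times\Lambda_*\times[\phi_0,\phi_1]$. It suffices to show that $\partial_\phi\ell>0$ on this set.

With $z=A_\lambda r_\theta$, we have
\[
\partial_\phi\ell=\frac nS\,n\lambda\,z^T\mathbf\Psi z-\operatorname{tr}(A_\lambda\mathbf\Psi).
\]
By Lemma \ref{lem:design} for smoothness $\nu+1$,
\[
\operatorname{tr}(A_\lambda\mathbf\Psi)\le\operatorname{tr}\{(\mathbf\Psi/C+n\lambda I)^{-1}\mathbf\Psi\}\le C\lambda^{-d/(2m+2)}=o(N).
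\]
For the first term, choose a finite subset of $H^{m+1}(\Omega)$ such that each $\zeta^\theta$ is within $\eta$, in $\cN$, of one of its members $f$. By \eqref{pos} and \eqref{id1},
\[
z^Tf(X)\ge c-C\eta+e^TA_\lambda f(X).
\]
We have $\partial_\phi A_\lambda=A_\lambda\mathbf\Psi A_\lambda$, $A_\lambda^{1/2}\mathbf\Psi A_\lambda^{1/2}\le CI$ and $|A_\lambda^{1/2}f(X)|\le C$. So $A_\lambda f(X)$ and its derivatives in $(\log\lambda,\phi)$ have length $O(N^{-1/2})$. By Lemma \ref{lem:dudley}, $e^TA_\lambda f(X)=o_p(1)$ uniformly. Fix $\eta$ small. The reproducing property gives $(z^Tf(X))^2\le C\|f\|_{H^{m+1}}^2z^T\mathbf\Psi z$, so $z^T\mathbf\Psi z\ge c$ with probability tending to one. Hence $\partial_\phi\ell\ge cN-o(N)>0$.
\end{proof}

\begin{lemma}\label{lem:lin}
Under (C1) and (C4), there is a closed ball $U$ about $\theta'$ such that $\nabla^2Q_\lambda-\nabla^2h\to0$ in probability, uniformly on $U\times\Lambda_n$. Moreover, uniformly on $\Lambda_n$,
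\[
\hat\theta_\lambda-\theta'=\{V+o_p(1)\}^{-1}\big\{Z_\lambda(\dot y)-\ip{\dot y}{R_{n,\lambda}\zeta^{\theta'}}\big\}.
\]
\end{lemma}

\begin{proof}
Differentiate \eqref{Q} twice, and apply \eqref{unif} to $\zeta^\theta$ and its first two derivatives in $\theta$. This proves the first claim. Since $\ip{\dot y}{\zeta^{\theta'}}=0$, the second expression in braces equals $-\frac12\nabla Q_\lambda(\theta')$. By Theorem \ref{th:rate}(i), $\hat\theta_\lambda\to\theta'$ uniformly, so $\nabla Q_\lambda(\hat\theta_\lambda)=0$ with probability tending to one. Integrate the Hessian from $\theta'$ to $\hat\theta_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:clt}]
The bias in Lemma \ref{lem:lin} is at most $C\{\lambda_n\cK(\zeta^{\theta'},\lambda_n)\}^{1/2}=o(n^{-1/2})$. By the Cram\'er--Wold device, it remains to treat $Z_\lambda(g)$ for a scalar $g=\int_\Omega\Phi(\cdot-t)v(t)\,dt$. Write $\|u\|_p^2=\int u^2p$. We must show that $\sqrt nZ_\lambda(g)\Rightarrow\mathrm N(0,\tau_0^2\|v/p\|_p^2)$.

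Apply Lemma \ref{lem:osc} to the map sending $\Omega_i$ to $x_i$, with $\rho'=\lambda_n^{1/(2m)}$. Uniformly over $u\in\cN$ and $\lambda\in\Lambda_n$, it gives
\[
\big|\|u\|_n-\|u\|_p\big|\le o(1)\big(\|u\|_p+\lambda^{1/2}\|u\|\big),\qquad\text{hence}\qquad\|u\|_n^2+\lambda\|u\|^2\ge(1-o(1))\|u\|_p^2 .
\]
We have $nA_\lambda g(X)=u_\lambda(X)$, where $u_\lambda=(T_n+\lambda)^{-1}g$. This function minimizes $J(u)=\|u\|_n^2+\lambda\|u\|^2-2\int uv$. The last display gives $J(u_\lambda)\ge-\|v/p\|_p^2-o(1)$. For fixed $u\in\cN$, it also gives $J(u)\to\|u-v/p\|_p^2-\|v/p\|_p^2$. Therefore
\[
\|u_\lambda-u\|_n^2\le J(u)-J(u_\lambda)\le\|u-v/p\|_p^2+o(1).
\]
Given a small $\eta>0$, choose $u\in\cN$ with $\|u-v/p\|_p<\eta$. The vectors $n^{-1/2}(u_\lambda-u)(X)$ eventually have length at most $\eta$. By \eqref{id2}, they are Lipschitz in $\log\lambda$ with a bounded constant. By Lemma \ref{lem:dudley},
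\[
\limsup_n\ \mathbb E\sup_{\lambda\in\Lambda_n}\big|\sqrt nZ_\lambda(g)-n^{-1/2}e^Tu(X)\big|\le C\eta\sqrt{\log(2/\eta)}.
\]
Since $u$ is bounded, Lindeberg's theorem gives $n^{-1/2}e^Tu(X)\Rightarrow\mathrm N(0,\tau_0^2\|u\|_p^2)$. Letting $\eta\to0$ proves the limit.

For normal errors, the models $\xi+u/\sqrt n$, $u\in\cN$, are locally asymptotically normal with information $\|u\|_p^2/\tau_0^2$. By the implicit function theorem, $\theta'$ moves by $n^{-1/2}V^{-1}\int(v/p)\,u\,p+o(n^{-1/2})$. As $\cN$ is dense in $L_2(\Omega)$, the information bound \cite[Chapter 25]{vdV} is $\tau_0^2V^{-1}WV^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:post}]
On $B_n$ we have $\lambda\in[\lambda_*/3,3\lambda_*]$. By Lemma \ref{lem:lik}(c), $S/(n\tau^2)=1+O_p(n^{-1/2}+N/n)$ there, so the last term of $-2\log L$ in \eqref{prof} is $o_p(N)$. Thus, with probability tending to one,
\[
-2\log L\le n\log s^2+n+(C_0+1)N\qquad\text{on }\Theta\times B_n .
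\]
Off $G_n$ we have $-2\log L\ge n\log s^2+n+HN$. For $\lambda\notin\Lambda_*$ this is Lemma \ref{lem:lik}(b). For $\lambda\in\Lambda_*$, part (c) gives $\ell\ge n\log s^2-O(N)$ and $n\psi(S/(n\tau^2))\ge cn$. Taking $H$ large and using the prior mass of $B_n$, we get $\Pi(G_n\mid Y)\to1$.

Given the variances, the posterior density of $\theta$ is proportional to the prior density times $\exp\{-Q_\lambda(\theta)/(2\sigma^2)\}$. On $G_n$ we have $\sigma^2\asymp1/N$. Use Lemma \ref{lem:lin} near $\theta'$, and the uniform convergence of $Q_\lambda(\theta)-Q_\lambda(\theta')$ to $h(\theta)$ elsewhere. With probability tending to one, they give
\[
Q_\lambda(\theta)-Q_\lambda(\hat\theta_\lambda)\ge c|\theta-\hat\theta_\lambda|^2\qquad\text{on }\Theta\times\Lambda_* .
\]
Lemma \ref{lem:lin} also gives $\sigma^{-2}\{Q_\lambda(\hat\theta_\lambda+\sigma z)-Q_\lambda(\hat\theta_\lambda)\}\to z^TVz$ in probability, uniformly on $G_n$ and for bounded $z$. Dominated convergence in $z$ proves the approximation in total variation.

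If $a+b>d/(2m)$, then Lemma \ref{lem:lin} and \eqref{unif} give, uniformly on $\Lambda_*$,
\[
|\hat\theta_\lambda-\theta'|=O_p(\lambda_*^{(a+b)/2})+o_p(N^{-1/2})=o_p(N^{-1/2}).
\]
So $\Pi(\theta_j\le\theta'_j\mid Y)\to\frac12$ in probability for each coordinate $j$, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
By \eqref{id1}, $\hat\theta_\lambda$ is the truncation to $[-1,1]$ of
\[
\frac{Z_\lambda(g)-\beta_\lambda}{1-\cK_n(g,\lambda)},\qquad\beta_\lambda=\cK_n(g,\lambda)-\ip g{R_{n,\lambda}g_0}.
\]
The denominator lies in $(0,1]$. Let $1/n\le\lambda\le c$. Then $|\ip g{R_{n,\lambda}g_0}|\le C\lambda^{1/(4m)+1/2}$, so Theorem \ref{th:half}(ii) gives $\beta_\lambda\asymp\lambda^{1/(2m)}$. Put $w_\lambda=A_\lambda g(X)$. By \eqref{id2} and \eqref{band}, $|w_\lambda|^2\asymp n^{-1}\lambda^{1/(2m)-1}$.

(i) Let $\lambda^\circ=n^{-2m/(2m+1)}$. If $\lambda_n\ge\lambda^\circ$, then $\beta_{\lambda_n}\ge cn^{-1/(2m+1)}$, and $Z_{\lambda_n}(g)\le0$ with probability $\frac12$. If $\lambda_n<\lambda^\circ$, then the numerator is normal with standard deviation at least $\tau_0|w_{\lambda^\circ}|\ge cn^{-1/(2m+1)}$. Both cases give the claim.

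(ii) On $\Lambda_*$ we have $\beta_\lambda\asymp\lambda_*^{1/(2m)}=n^{-1/(2m+d)}$. By Lemma \ref{lem:dudley},
\[
\sup_{\lambda\in\Lambda_*}|Z_\lambda(g)|=O_p(|w_{\lambda_*}|)=O_p(\lambda_*^{(d+1)/(4m)}).
\]
For $d\ge2$ this is negligible, so $\hat\theta_\lambda\le-c\lambda_*^{1/(2m)}$ on all of $\Lambda_*$ with probability tending to one. For $d=1$, write $e=e_\perp+Gw_{\lambda_*}/|w_{\lambda_*}|$, where $G$ is normal and independent of $e_\perp$. Then $\sup_{\Lambda_*}|e_\perp^Tw_\lambda|=O_p(|w_{\lambda_*}|)$, and $w_\lambda^Tw_{\lambda_*}\ge|w_{\lambda_*}|^2/D$ on $\Lambda_*$. By considering large negative $G$, we see that $\sup_{\Lambda_*}Z_\lambda(g)\le0$ with probability bounded away from zero. In both cases Theorem \ref{th:mle} finishes the proof.

(iii) For $d=1$, apply Theorem \ref{th:post} with $a=b=1/(2m)$. For $d\ge3$, the posterior width $N^{-1/2}=\lambda_*^{d/(4m)}$ is $o(\lambda_*^{1/(2m)})$. The bound on $\hat\theta_\lambda$ in (ii) and Theorem \ref{th:post} then give $\Pi(\theta<\theta'\mid Y)\to1$ in probability.
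\end{proof}

\end{document}
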